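\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\E}{\mathbb{E}}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}

\title{Optimal MMS Allocation for Subadditive Goods\\ with Online Agent Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of $m$ indivisible goods to $n$ agents with subadditive valuations who arrive online. The algorithm has no information about future agents and must serve each agent irrevocably when she arrives. The valuations are fixed by an oblivious adversary, and the goal is to give all agents simultaneously a large fraction of their maximin share (MMS).

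For every constant $\eta>0$, we give a randomized algorithm that returns an $\Omega(1/\log\log n)$-MMS allocation with probability at least $1-\eta$, for any number of goods. This is optimal: Chawla, Huang, Kulkarni, Mehta and Shahkar (2026) ruled out $\omega(1/\log\log n)$-MMS with constant probability, already for XOS valuations. The best previous guarantee was $\Omega(1/\log n)$ and applied only to XOS valuations. We therefore close the exponential gap for XOS valuations, and show that general subadditive valuations are no harder, up to a constant factor.

The algorithm combines two tools. The first lets an agent choose her bundle by comparing the real execution with a simulated one. The second reduces subadditive allocation to online matching in expanders, and loses only a factor of $5$ when every agent has polynomially many disjoint valuable bundles.
\end{abstract}

\section{Introduction}

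In fair allocation, a set $M$ of $m$ indivisible items has to be divided among $n$ agents with different preferences. A standard benchmark is the \emph{maximin share} (MMS) of Budish~\cite{Budish}. For goods, it is the largest value $\mu$ such that the agent can split $M$ into $n$ bundles each worth at least $\mu$ to her. An allocation is $\alpha$-MMS if every agent obtains an $\alpha$ fraction of her share.

Kulkarni et al.~\cite{KMS} introduced the model in which the items are known and the agents arrive one at a time. For chores, Li et al.~\cite{LLMW} treated this model for all subadditive cost functions. They gave an $O(\min\{n,\log m\})$-competitive algorithm without prior information, which is nearly the best possible even offline~\cite{LWZ}. In this work, we ask the corresponding question for subadditive goods.

\paragraph{Allocation of Goods to Online Agents.}
The algorithm knows $M$ and $n$. When agent $i$ arrives, it learns her valuation $v_i$ and hands her a set of unallocated goods, which cannot be taken back. Deterministic algorithms have no positive guarantee that is independent of $m$, even for two additive agents~\cite{KMS}. We therefore consider randomized algorithms on inputs that are fixed in advance, and ask that \emph{all} agents be satisfied with constant probability.

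Chawla et al.~\cite{CHKMS} obtained a constant guarantee in this sense for submodular valuations. For the larger class of XOS valuations, they achieved $\Omega(1/\log n)$-MMS and showed that $\omega(1/\log\log n)$-MMS is impossible. To our knowledge, no guarantee was known for subadditive valuations.

\paragraph{Hardness of the Problem.}
The known algorithms protect future agents by allocating each good with small probability. This works for XOS valuations because their value is certified by additive weights. It is not enough for subadditive valuations. For example, let $M=[n]^d\times[n]$ with $d=\lfloor n/2\rfloor$, and suppose that each agent $i\le d$ takes the goods whose $i$th coordinate equals a random number. Each good survives with probability at least $1/2$. The survivors form a \emph{box}, that is, a product set that omits one value in each of the first $d$ coordinates. Let a later agent value $S$ at the least number of boxes that cover $S$. This function is subadditive, and she values the survivors at $1$ in every outcome. However, no $d$ boxes cover a slice $[n]^d\times\{s\}$, because some good agrees with the $i$th box's omitted value in coordinate $i$ for all $i\le d$. Hence her MMS exceeds $d$.

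The offline algorithms for subadditive valuations~\cite{SS,Feige25,LS} avoid this problem by coordinating the agents' bundles with all valuations in hand. This leaves two questions.

\begin{quote}
\emph{Is the optimal online guarantee for XOS valuations $1/\log n$, $1/\log\log n$, or in between?}
\end{quote}
\begin{quote}
\emph{Can a comparable guarantee be achieved for all subadditive valuations, regardless of the number of goods?}
\end{quote}

We settle both questions.

\subsection{Our Contributions}

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
{\bf Result 1} (Theorem~\ref{thm:main}){\bf .}
{\em For every constant $\eta>0$, there is a randomized online algorithm for subadditive valuations that uses no prior information and returns an $\Omega(1/\log\log n)$-MMS allocation with probability at least $1-\eta$.}
\end{tcolorbox}

Together with the lower bound of~\cite{CHKMS}, this shows that the optimal guarantee is $\Theta(1/\log\log n)$ for both XOS and subadditive valuations (Corollary~\ref{cor:tight}). Our online guarantee has the same order as the offline guarantee of Feige~\cite{Feige25}, which was the best known until the recent $\Omega(1/\log^* n)$ bound of Li and Sun~\cite{LS}. A positive failure probability cannot be avoided: any algorithm fails to be $\alpha$-MMS with probability at least $\alpha/3$ on some XOS instance~\cite{CHKMS}.

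One step of the proof is of separate interest. It shows that subadditive valuations can be served online at a constant loss once the agents have enough alternatives.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
{\bf Result 2} (Theorem~\ref{thm:many}){\bf .}
{\em For every constant $\eta>0$, there is $k=O(n^{10})$ such that the following holds. If each arriving agent has $k$ disjoint bundles of value at least $1$, then an online algorithm gives all agents value at least $1/5$ with probability at least $1-\eta$.}
\end{tcolorbox}

Our results concern the information available to the algorithm. We do not bound its running time, and we do not optimize the constants or the dependence on $\eta$.

\subsection{Technical Overview}

\paragraph{Mirror requests.}
We spread the goods at random over $L=O(\log\log n)$ levels. Agents \emph{request} goods at these levels, and a good that has been requested five times at a level is \emph{blocked} there. We keep the probability of being blocked doubly exponentially small in the level. The difficulty is that an agent's value may always be concentrated on the blocked goods.

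To deal with this, the agent simulates another execution of the algorithm, which we call her \emph{mirror}. At level $j+1$ she requests those goods of her bundle that are blocked at level $j$ in the mirror. Such requests are rare enough to maintain the decay. Our key lemma says that the executions can be linearly ordered so that the request has expected value $\Omega(1/L)$ whenever the mirror ranks at least as high as the real execution. The proof adds up the contributions of all levels along a sequence of executions. This is why we lose a factor of $L$ only once. If the real execution ranks unusually high, the agent starts at a later level.

\paragraph{Online matching between worlds.}
The key lemma requires the goods blocked at the last level to have little value. If this fails too often, then the agent has many disjoint valuable bundles, and we serve her differently. We maintain polynomially many allocations, called \emph{worlds}, one of which is secretly the real one. Each of her bundles is attached to at most five worlds, and each of its goods must be handed to her in one of them. For a single good, this is an online matching problem between bundles and worlds. A theorem of Feldman, Friedman and Pippenger~\cite{FFP} solves it on expanders for \emph{every} request sequence. Thus no union bound over goods is needed, and the guarantee does not depend on $m$.

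\subsection{Related Work}

\paragraph{Online Agent Arrivals.}
For goods with $k$ known additive types, Kulkarni et al.~\cite{KMS} gave a deterministic $1/k$ guarantee, and Zhou~\cite{Zhou} obtained the optimal order $1/\sqrt k$. For chores, Li et al.~\cite{LLMW} studied deterministic algorithms, and Li, Wang and Wu~\cite{LWW} obtained an expected ratio of $2+o(1)$ for additive costs by randomization. The work closest to ours is that of Chawla et al.~\cite{CHKMS}. Like them, we serve an agent by a single good when possible, reduce the effective number of agents accordingly, and control these rounds through a deterministic shadow process. Our treatment of the other agents is different.

\paragraph{Offline MMS for Subadditive Goods.}
The guarantee has improved from $\Omega(1/\log m)$~\cite{GHSSY} to $\Omega(1/(\log\log n)^2)$~\cite{SS}, $\Omega(1/\log\log n)$~\cite{Feige25} and $\Omega(1/\log^* n)$~\cite{LS}. The papers~\cite{SS,Feige25} first let each good be used several times and then resolve the conflicts, and our levels play a similar role. Attaching a bundle to several parallel allocations goes back to Feige's rounding for subadditive welfare~\cite{Feige09}, where the conflicts are resolved offline.

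\paragraph{Prophet Inequalities for Subadditive Valuations.}
D\"utting, Kesselheim and Lucier~\cite{DKL} used doubly exponential scales, together with the fact that the intersection of two independent sparse sets is much sparser. Correa and Cristi~\cite{CC} compared the real execution with independent copies, and we take the word ``mirror'' from them. Chawla and Dang~\cite{CD} need only one sample per agent. These results concern expected welfare and use distributional information about future agents. Our bound on the agents that start at late levels resembles the layered induction of Azar et al.~\cite{ABKU}.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{1,\ldots,q\}$. Agents $1,\ldots,n$ arrive in this order, where $n\ge2$. Agent $i$ has a valuation $v_i:2^M\to\mathbb R_{\ge0}$ and receives a bundle $X_i$. We abbreviate $v_i(\{e\})$ to $v_i(e)$. All valuations are fixed before the algorithm makes any random choice. Goods that are left at the end can be added to $X_n$, and we ignore them.

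\begin{definition}[Subadditive]
A valuation $v$ is \emph{subadditive} if it is monotone, $v(\varnothing)=0$, and $v(S\cup S')\le v(S)+v(S')$ for all $S,S'\subseteq M$. It is \emph{XOS} if it is a maximum of nonnegative additive functions. Every XOS valuation is subadditive.
\end{definition}

\begin{definition}[Maximin Share]
The maximin share $\MMS_i$ is the maximum of $\min_{j\in[n]}v_i(P_j)$ over all partitions $(P_1,\ldots,P_n)$ of $M$. A partition that attains it is an \emph{MMS partition}. An allocation is \emph{$\alpha$-MMS} if $v_i(X_i)\ge\alpha\cdot\MMS_i$ for all $i$.
\end{definition}

For $p\in[0,1]^M$, let $S_p$ contain each good $e$ independently with probability $p(e)$. We use three facts about a subadditive valuation $v$, which are proved in Appendix~\ref{app:prelim}. The first two are standard, and the third follows from a theorem of Feige~\cite{Feige09}.

\begin{lemma}[Covering]\label{lem:cover}
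Let $p_1,\ldots,p_T\in[0,1]^M$ satisfy $\sum_t p_t(e)\ge1$ for all $e\in P$. Then $\sum_t\E[v(S_{p_t})]\ge v(P)$.
\end{lemma}

\begin{lemma}[Lower Tail]\label{lem:tail}
Let $\gamma>0$, and suppose that $v(e)\le\gamma$ whenever $p(e)>0$. Then $\Pr[v(S_p)<\gamma]\cdot\E[v(S_p)]\le2\gamma$.
\end{lemma}

\begin{lemma}[Packing]\label{lem:pack}
Let $r$ be a positive integer and $\theta>0$. Let $Q$ be a random subset of $P$ such that $v(Q)\ge\theta$ always, and $\Pr[e\in Q]\le1/(3r)$ for every $e$. Then $P$ contains $r$ disjoint sets of value at least $\theta/4$ each.
\end{lemma}

We also use Hoeffding's inequality~\cite{Hoeffding} in the following form. If $Y_1,\ldots,Y_\nu\in[0,1]$ are independent and have means at most $1/4$, then
\begin{equation}\label{eq:hoeffding}
\Pr[Y_1+\cdots+Y_\nu>\nu/2]\le\exp(-\nu/8).
\end{equation}

Throughout the paper, we fix $\eta\in(0,1)$ and set
\[
K=\lceil200/\eta\rceil,\qquad x=Kn,\qquad k=2x^{10}.
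\]

\section{Agents with Many Disjoint Bundles}\label{sec:many}

In this section, we assume that every agent comes with $k$ disjoint valuable sets, and we reduce the allocation problem to online matching.

\begin{theorem}\label{thm:many}
Suppose that at most $n$ subadditive agents arrive, and that agent $i$ presents pairwise disjoint sets $Q_{i,1},\ldots,Q_{i,k}$ of value at least $\gamma$ each. Suppose that these sets are fixed in advance. There is an online algorithm that allocates disjoint bundles $X_i\subseteq\bigcup_tQ_{i,t}$ such that
\begin{enumerate}
\item[(i)] with probability at least $1-1/K$, we have $v_i(X_i)\ge\gamma/5$ for all $i$;
\item[(ii)] $\Pr[e\in X_i]\le x^{-5}$ for every good $e$ and every agent $i$.
\end{enumerate}
\end{theorem}

\subsection{The Graph of Bundles and Worlds}

Let $\Omega$ be a set of $x^5$ \emph{worlds}. We use a bipartite graph with left side $[n]\times[k]$ and right side $\Omega$, and write $\Gamma(\cdot)$ for neighborhoods in it.

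\begin{lemma}\label{lem:graph}
There is such a graph, with all left degrees at most $5$, in which
\begin{enumerate}
\item[(a)] $|\Gamma(S)|\ge2|S|$ for every set $S$ of at most $2n$ left vertices;
\item[(b)] for every $i\in[n]$ and $A\subseteq\Omega$ with $|A|\ge|\Omega|/x$, some $t\in[k]$ has $\Gamma(i,t)\subseteq A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let each left vertex draw five neighbors independently and uniformly. If a set $S$ of size $s\le2n$ violates (a), then at least $3s$ of its $5s$ draws repeat an earlier one. Given the earlier draws, each draw does so with probability at most $10n/x^5$. Hence (a) fails with probability at most
\[
\sum_{s\ge1}(nk)^s\cdot2^{5s}\cdot\Big(\frac{10n}{x^5}\Big)^{3s}
=\sum_{s\ge1}\Big(\frac{64000}{K^5n}\Big)^s<\frac12 .
\]
A fixed pair $(i,A)$ violates (b) with probability at most $(1-x^{-5})^k\le\exp(-2|\Omega|)$. Hence (b) fails with probability at most $n\cdot2^{|\Omega|}\exp(-2|\Omega|)<1/2$.
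\end{proof}

The next lemma is a special case of \cite[Proposition~1]{FFP}. We include its short proof in Appendix~\ref{app:ffp}.

\begin{lemma}[Feldman, Friedman and Pippenger]\label{lem:ffp}
In a bipartite graph with property (a), there is a deterministic online rule that matches any sequence of at most $n$ distinct left vertices to distinct neighbors.
\end{lemma}

\subsection{The Online Algorithm}

We fix a graph as in Lemma~\ref{lem:graph} and keep a separate copy of the matching rule for every good. Before any agent arrives, we draw the \emph{real world} $\omega\in\Omega$ uniformly at random. When agent $i$ arrives, for every $t\in[k]$ and $e\in Q_{i,t}$, we present the vertex $(i,t)$ to the copy that belongs to $e$. Let $X_i^y$ be the set of goods whose copy answers with the world $y$ in this round. Agent $i$ receives $X_i=X_i^\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
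The sets of an agent are disjoint, so each copy sees at most one vertex per agent. By Lemma~\ref{lem:ffp}, it answers all of them and never repeats a world. Hence the bundles $X_i$ are disjoint. The sets $X_i^y$ do not depend on $\omega$, and for a fixed $i$ each good lies in at most one of them. This gives (ii).

Fix $i$ and let $A=\{y\in\Omega:v_i(X_i^y)<\gamma/5\}$. For every $t$, the set $Q_{i,t}$ is covered by the at most five sets $X_i^y$ with $y\in\Gamma(i,t)$. By subadditivity, one of them has value at least $\gamma/5$. Thus $A$ contains no $\Gamma(i,t)$, and (b) implies $\Pr[\omega\in A]<1/x$. A union bound over the agents gives (i).
\end{proof}

\section{General Subadditive Valuations}\label{sec:main}

In this section, we present the full algorithm and analyze it, except for one procedure that is deferred to Section~\ref{sec:mirror}. Let $\beta_j=2^{-2^{j-1}}$, so that $\beta_1=1/2$, $\beta_{j+1}=\beta_j^2$ and $\sum_j\beta_j<1$. Let $L$ be the least integer with $\beta_L\le1/(6k)$. Then $L=O(\log\log x)$. We define
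\[
T=10KL,\qquad\tau=\frac1{2K},\qquad\theta=\frac{\tau}{2T},\qquad\alpha=\frac{\theta}{160K}=\frac1{6400K^3L}.
\]

\begin{theorem}\label{thm:main}
For subadditive valuations, Algorithm~\ref{alg:main} returns an $\alpha$-MMS allocation with probability at least $1-\eta$. In particular, $\alpha=\Omega(1/\log\log n)$ for every constant $\eta$.
\end{theorem}

\subsection{The Online Algorithm}

Agents with $\MMS_i=0$ receive nothing and are ignored. We scale the other valuations so that $\MMS_i=1$. A good $e$ is \emph{large} for agent $i$ if $v_i(e)\ge\alpha$, and \emph{small} otherwise.

\paragraph{Classes of Agents.}
We classify the agents deterministically, making all choices by a fixed rule. Let $Z_i$ be the set of goods \emph{designated} before agent $i$ arrives, where $Z_1=\varnothing$. Let $N_i=n-|Z_i|\ge1$, and let $G_i$ be the set of goods outside $Z_i$ that are large for $i$.

If $|G_i|\ge N_i/2$, then $i$ is a \emph{single agent}. In this case we designate one good $z_i\in G_i$ and set $Z_{i+1}=Z_i\cup\{z_i\}$. Otherwise $i$ is a \emph{bundle agent}, and no good is designated. Let $Z=Z_{n+1}$, and let $a$ be the total number of bundle agents. The algorithm does not know $Z$ or $a$, but for every $i$ we have
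\begin{equation}\label{eq:N}
N_i\ge n-|Z|\ge a\qquad\text{and}\qquad|Z\setminus Z_i|\le N_i.
\end{equation}

\begin{lemma}\label{lem:pieces}
Every bundle agent $i$ has a family $\cP_i$ of at least $KN_i/2$ disjoint sets, each of which has value at least $\tau$ and consists of small goods outside $Z_i$.
\end{lemma}
\begin{proof}
At most $|Z_i|$ bundles of her MMS partition meet $Z_i$, and fewer than $N_i/2$ meet $G_i$. Hence more than $N_i/2$ bundles consist of small goods outside $Z_i$. From each of them, repeatedly remove an inclusion-minimal subset of value at least $\tau$. Such a subset has value less than $\tau+\alpha\le1/K$. After $t<K$ removals, the rest has value at least $1-t/K\ge\tau$. Thus each bundle yields $K$ sets.
\end{proof}

We call the members of $\cP_i$ \emph{pieces}, and we call $w_i=1/|\cP_i|$ the \emph{weight} of agent $i$. By~\eqref{eq:N},
\begin{equation}\label{eq:weight}
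w_i\le\frac2{KN_i}\qquad\text{and}\qquad\sum_{\text{bundle agents }i}w_i\le\frac2K .
\end{equation}
A bundle agent is \emph{rich} if the union of her pieces contains $2k$ disjoint sets of value at least $\theta/4$ each. In this case we fix such sets. Otherwise she is \emph{ordinary}.

\paragraph{Colors.}
Before the first arrival, every good $e$ independently gets a random color $\chi(e)$:
\begin{itemize}
\item each color $(j,r)\in[L]\times[5]$ has probability $1/(5KL)$ and is meant for ordinary agents;
\item the color $*$ has probability $1/K$ and is meant for rich agents;
\item the color $0$ has the remaining probability $1-2/K$ and is a reserve for single agents.
\end{itemize}

\begin{algorithm}[htb]
\caption{$\Omega(1/\log\log n)$-MMS allocations for subadditive valuations}\label{alg:main}
Draw the coloring $\chi$\;
\For{each arriving agent $i$ with $\MMS_i>0$}{
\uIf{$i$ is a single agent}{
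Give her $z_i$ if it is unallocated. Otherwise give her an unallocated good of $G_i$ with color $0$, if there is one\;}
\uElseIf{$i$ is rich}{
Restrict her $2k$ sets to the goods of color $*$. If $k$ of them still have value at least $5\alpha$, pass $k$ such sets to the algorithm of Theorem~\ref{thm:many}\;}
\Else{Serve her by Algorithm~\ref{alg:mirror}\;}
}
\end{algorithm}

The following lemma is proved in Section~\ref{sec:mirror}.

\begin{lemma}\label{lem:ordinary}
Algorithm~\ref{alg:mirror} gives the ordinary agents disjoint bundles. Each $X_i$ is contained in a piece of agent $i$ and has only colors in $[L]\times[5]$. Moreover,
\begin{enumerate}
\item[(i)] with probability at least $1-67/K$, every ordinary agent has $v_i(X_i)\ge\alpha$;
\item[(ii)] $\Pr[e\in X_i]\le4w_i$ for every good $e$ and every ordinary agent $i$.
\end{enumerate}
\end{lemma}

Algorithm~\ref{alg:main} never allocates a good twice. Rich and ordinary agents use different colors. A bundle agent $i$ receives only goods outside $Z_i$ with nonzero color, whereas the earlier single agents hold only goods in $Z_i$ or goods of color $0$. Finally, single agents take only unallocated goods.

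\subsection{Analysis of Rich and Single Agents}

\begin{lemma}\label{lem:rich}
With probability at least $1-2/K$, every rich agent has $v_i(X_i)\ge\alpha$.
\end{lemma}
\begin{proof}
Consider one of the $2k$ sets of a rich agent. By Lemma~\ref{lem:cover}, applied to $K$ equal vectors, its restriction to color $*$ has expected value at least $\theta/(4K)=40\alpha$. By Lemma~\ref{lem:tail} with $\gamma=5\alpha$, this value is below $5\alpha$ with probability at most $1/4$. Her sets are disjoint, so these events are independent. By~\eqref{eq:hoeffding}, all rich agents retain $k$ sets except with probability $n\exp(-k/4)\le1/K$. Once $\chi$ is fixed, so are the retained sets, and Theorem~\ref{thm:many} applies with $\gamma=5\alpha$.
\end{proof}

\begin{lemma}\label{lem:single}
With probability at least $1-48/K$, every single agent receives a large good.
\end{lemma}
\begin{proof}
If $a=0$, then every single agent receives her designated good, so assume $a\ge1$. Let $D$ be the set of all goods given to bundle agents. Let $E_i$ be the set of goods outside $Z_i$ that are held by single agents when agent $i$ arrives. We claim that
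\begin{equation}\label{eq:chain}
|E_i|\le|D\cap Z_i|.
\end{equation}
Both sides are initially zero and change only in the round of a single agent $i$. If $z_i$ is unallocated, the left side does not change. If a bundle agent holds $z_i$, the right side grows by one and the left side grows by at most one. If a single agent holds $z_i$, then $z_i$ leaves $E_i$ and at most one good enters. This proves~\eqref{eq:chain}.

A bundle agent $i$ receives no good of $Z_i$. She receives any other fixed good with probability at most $8/(KN_i)$, by Theorem~\ref{thm:many}(ii), Lemma~\ref{lem:ordinary}(ii) and~\eqref{eq:weight}. Since $Z$ is deterministic, \eqref{eq:N} gives $\E|D\cap Z|\le8a/K$. By Markov's inequality and~\eqref{eq:chain}, except with probability $32/K$ we have $|E_i|<a/4\le N_i/4$ for all $i$.

Next, consider a single agent $i$. Let $\ell=\lceil N_i/2\rceil$ and $q=2/K$, and fix $\ell$ goods of $G_i$. If fewer than $N_i/4$ of them have color $0$, then at least $(\ell+1)/2$ of them have a nonzero color. This has probability at most $2^\ell q^{(\ell+1)/2}$. Different single agents have different values of $N_i$, so each $\ell$ occurs at most twice. These probabilities therefore sum to at most
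\[
2\sqrt q\cdot\sum_{\ell\ge1}(2\sqrt q)^\ell\le8q=16/K .
\]

Hence, except with probability $48/K$, the set $G_i$ of every single agent contains more than $|E_i|$ goods of color $0$. Any of them that is already allocated lies in $E_i$, so one of them is available.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:ordinary}, \ref{lem:rich} and~\ref{lem:single}, every agent with $\MMS_i=1$ gets value at least $\alpha$, except with probability $(67+2+48)/K<\eta$.
\end{proof}

\subsection{Optimality of the MMS Guarantee}

Chawla et al.~\cite{CHKMS} proved that no randomized online algorithm returns an $\omega(1/\log\log n)$-MMS allocation with any constant probability, even for binary XOS valuations. Combining their result with Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:tight}
Fix $\eta\in(0,1)$. The best MMS guarantee that an online algorithm can give to all $n$ agents with probability at least $1-\eta$ is $\Theta(1/\log\log n)$, both for XOS valuations and for subadditive valuations.
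\end{corollary}

\section{Mirror Requests for Ordinary Agents}\label{sec:mirror}

In this section, we prove Lemma~\ref{lem:ordinary}. The procedure uses only the valuations, pieces and weights of the ordinary agents, the coloring, and its own coins.

\subsection{Requests and the Ordering Lemma}

An ordinary agent issues a \emph{request} $R=(R_1,\ldots,R_L)$, where $R_j\subseteq M$ is the set she requests at \emph{level} $j$. Let $c_j(e)$ be the number of earlier agents who requested $e$ at level $j$. She receives
\[
X(R)=\{e:\ e\in R_j\text{ and }\chi(e)=(j,\,c_j(e)+1)\text{ for some }j\in[L]\}.
\]
In other words, a good of color $(j,r)$ goes to the $r$th agent who requests it at level $j$. In particular, the bundles are disjoint.

A \emph{state} is an $L$-tuple $B=(B_1,\ldots,B_L)$ of subsets of $M$. The \emph{current state} consists of the sets $B_j=\{e:c_j(e)\ge5\}$ of \emph{blocked} goods.

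Fix an ordinary agent $i$, a piece $P\in\cP_i$ and a \emph{starting level} $h\in[L]$. Given a state $B'$, called the \emph{mirror}, we define the request $R(P,h,B')$ by
\[
R_j=\varnothing\quad(j<h),\qquad R_h=P,\qquad R_j=P\cap B'_{j-1}\quad(j>h).
\]
For this request and a state $B$, let
\[
d_{B',B}(e)=|\{j:e\in R_j\setminus B_j\}|\qquad\text{and}\qquad
\val(B',B)=\E[v_i(S_p)],\quad\text{where }p=\frac{d_{B',B}}{5KL}.
\]
If the counters are held fixed and have state $B$, then exactly $d_{B',B}(e)$ colors put $e$ into $X(R)$. Hence, over a random coloring, $X(R)$ is distributed as $S_p$ and has expected value $\val(B',B)$.

We call a state $B$ \emph{clean} for $P$ if $v_i(P\cap B_L)<\theta$. The next lemma is the main step of the proof.

\begin{lemma}[Ordering]\label{lem:order}
There is a linear order $\preceq_{P,h}$ on the clean states such that $\val(B',B)\ge\theta$ whenever $B\preceq_{P,h}B'$.
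\end{lemma}
\begin{proof}
Form a directed graph on the clean states, with an arc from $B'$ to $B$ whenever $\val(B',B)<\theta$. Loops are allowed. We show that this graph has no walk with $T$ arcs.

Suppose that $B^0,B^1,\ldots,B^T$ is such a walk, and let $P'=P\setminus\bigcup_{t=0}^{T-1}B^t_L$. Since the states are clean,
\[
v_i(P')\ge\tau-T\theta=T\theta .
\]
Fix $e\in P'$, and let $g_t$ be the number of levels $j\in\{h,\ldots,L\}$ with $e\in B^t_j$. For every $t\in[T]$,
\begin{align*}
d_{B^{t-1},B^t}(e)
&=\one[e\notin B^t_h]+\sum_{j=h+1}^L\one[e\in B^{t-1}_{j-1}\setminus B^t_j]\\
&\ge1+\sum_{j=h}^{L-1}\one[e\in B^{t-1}_j]-\sum_{j=h}^L\one[e\in B^t_j]
=1+g_{t-1}-g_t,
\end{align*}
where the last equality uses $e\notin B^{t-1}_L$. Summing over $t$ gives
\[
\sum_{t=1}^Td_{B^{t-1},B^t}(e)\ge T+g_0-g_T\ge T-L\ge5KL .
\]
Lemma~\ref{lem:cover} now yields $\sum_{t=1}^T\val(B^{t-1},B^t)\ge v_i(P')\ge T\theta$. This is a contradiction, because every term is less than $\theta$.

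A loop or a cycle would give arbitrarily long walks, so the graph is acyclic. Order the states so that every arc goes from a smaller state to a strictly larger one. If $B\preceq_{P,h}B'$, then there is no arc from $B'$ to $B$, which is the claim.
\end{proof}

\subsection{The Algorithm and the Invariant}

The procedure may \emph{halt}, after which ordinary agents issue no requests and receive nothing. For an ordinary agent $i$, let $\pi_i(B)$ be the probability that the procedure has not halted before her arrival and that the current state is then $B$. This probability is over the coloring and the coins of the earlier rounds. Thus $\pi_i$ is a measure of total mass at most one, and it is a \emph{deterministic} function of the earlier valuations. The algorithm can compute it by enumerating its own possible executions. The procedure and the measures $\pi_i$ are defined together, by induction on $i$.

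\begin{definition}[Safe State]
For a state $B$ that is clean for $P$, let $U_{P,h}(B)$ be the set of clean states $B'$ with $B\preceq_{P,h}B'$. A state $B$ is \emph{$(P,h)$-safe} if it is clean for $P$ and $\pi_i(U_{P,h}(B))\ge\beta_h^3$.
\end{definition}

\begin{algorithm}[htb]
\caption{Serving an ordinary agent $i$ when the current state is $B$}\label{alg:mirror}
Let $h_i$ be the least $h\in[L]$ such that $B$ is $(P,h)$-safe for at least half of the pieces $P\in\cP_i$. If there is none, \textbf{halt}\;\label{ln:level}
If the ordinary agents $i'\le i$ with $h_{i'}=h_i$ have total weight more than $\beta_{h_i}/8$, \textbf{halt}\;\label{ln:weight}
Let $\cQ_i$ be the distribution of $R(P,h_i,B')$, where $P$ is uniform among the pieces for which $B$ is $(P,h_i)$-safe, and $B'$ is drawn from $\pi_i$ conditioned on $U_{P,h_i}(B)$\;
Call a request $R$ \emph{successful} if $v_i(X(R))\ge\alpha$. If a request drawn from $\cQ_i$ is successful with probability less than $1/2$, \textbf{halt}\;\label{ln:color}
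Draw $R$ from $\cQ_i$ conditioned on success, allocate $X_i=X(R)$, and update the counters\;
\end{algorithm}

Unless Algorithm~\ref{alg:mirror} halts, every ordinary agent gets value at least $\alpha$. We bound the halting probability with the help of the following invariant.

\begin{invariant}\label{inv}
For every ordinary agent $i$, level $j$ and good $e$, we have $\pi_i(\{B:e\in B_j\})\le\beta_j^5$.
\end{invariant}

\begin{lemma}\label{lem:inv}
Invariant~\ref{inv} holds. Moreover, given the coloring and all earlier requests, the request $R$ issued by an ordinary agent $i$ satisfies
\begin{equation}\label{eq:marginal}
\Pr\Big[e\in\bigcup_jR_j\Big]\le4w_i\qquad\text{and}\qquad\Pr[e\in R_j]\le4w_i\beta_j\quad\text{for all }j>h_i .
\end{equation}
\end{lemma}
\begin{proof}
We first show that the invariant for agent $i$ implies~\eqref{eq:marginal} for agent $i$. Her pieces are disjoint, and $P$ is uniform among at least half of them. Hence $e\in P$ with probability at most $2w_i$ under $\cQ_i$. Given $P$, the mirror is conditioned on a set of mass at least $\beta_{h_i}^3$. For $j>h_i$, we therefore have
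\[
\Pr[e\in B'_{j-1}\mid P]\le\beta_{j-1}^5/\beta_{h_i}^3\le\beta_{j-1}^2=\beta_j .
\]
Conditioning on success multiplies these bounds by at most two, which gives~\eqref{eq:marginal}.

We now prove the invariant for agent $i$, assuming~\eqref{eq:marginal} for all earlier ordinary agents $u$. Fix $e$ and $j$. Let $\xi_u$ indicate that $u$ requests $e$ at level $j$, and let $q_u$ be its expectation given the coloring and the requests before $u$. We have $q_u=0$ if the procedure halts in round $u$ or earlier, or if $h_u>j$. By line~\ref{ln:weight}, the agents that issue a request with $h_u=j$ have total weight at most $\beta_j/8$. Thus \eqref{eq:weight} and~\eqref{eq:marginal} show that, in every execution,
\[
\sum_uq_u\le4\cdot\frac{\beta_j}8+4\beta_j\cdot\frac2K\le\beta_j .
\]
Let $\xi=\sum_u\xi_u$. For an integer $r\ge0$, let $I_u$ indicate that $\sum_{u'<u}\xi_{u'}\ge r$. Since $I_u$ is determined before round $u$ and vanishes unless $\xi\ge r$,
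\[
\Pr[\xi\ge r+1]\le\E\Big[\sum_uI_u\xi_u\Big]=\E\Big[\sum_uI_uq_u\Big]\le\beta_j\cdot\Pr[\xi\ge r].
\]
Hence $\Pr[\xi\ge5]\le\beta_j^5$, as required.
\end{proof}

Part (ii) of Lemma~\ref{lem:ordinary} follows from~\eqref{eq:marginal}.

\subsection{The Probability of Halting}

We first show that unsafe states are rare. This is the only place where we use that the agent is not rich.

\begin{lemma}\label{lem:unsafe}
For every ordinary agent $i$, piece $P\in\cP_i$ and level $h$, the states that are not $(P,h)$-safe have $\pi_i$-mass at most $2\beta_h^3$.
\end{lemma}
\begin{proof}
If some clean state is unsafe, let $B$ be the least such state in the order $\preceq_{P,h}$. All clean unsafe states lie in $U_{P,h}(B)$, which has mass less than $\beta_h^3$.

Suppose that the states that are not clean have mass at least $\beta_L^4$. Draw $B$ from $\pi_i$ conditioned on not being clean, and let $Q=P\cap B_L$. Then $v_i(Q)\ge\theta$ always, and Invariant~\ref{inv} gives $\Pr[e\in Q]\le\beta_L\le1/(6k)$. By Lemma~\ref{lem:pack}, the piece $P$ contains $2k$ disjoint sets of value at least $\theta/4$. Thus agent $i$ is rich, a contradiction. So these states have mass less than $\beta_L^4\le\beta_h^3$.
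\end{proof}

\begin{lemma}\label{lem:halt1}
The procedure halts in line~\ref{ln:level} or line~\ref{ln:weight} with probability at most $65/K$.
\end{lemma}
\begin{proof}
Let $F_{i,h}$ be the event that the procedure is running when agent $i$ arrives, and that the current state is not $(P,h)$-safe for more than half of her pieces. By Lemma~\ref{lem:unsafe} and Markov's inequality, $\Pr[F_{i,h}]\le4\beta_h^3$. Halting in line~\ref{ln:level} requires some event $F_{i,L}$, and so has probability at most $4n\beta_L^3\le1/K$.

The limit in line~\ref{ln:weight} is never exceeded at level $1$, because the total weight is at most $2/K\le\beta_1/8$. For $j\ge2$, the event $h_i=j$ implies $F_{i,j-1}$. By~\eqref{eq:weight}, the expected total weight of the agents with $h_i=j$ is at most $8\beta_{j-1}^3/K$. This weight exceeds $\beta_j/8=\beta_{j-1}^2/8$ with probability at most $64\beta_{j-1}/K$. The sum of these bounds over $j$ is at most $64/K$.
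\end{proof}

It remains to consider line~\ref{ln:color}. The earlier requests were conditioned on success, so the counters are not independent of the coloring. However, each request changes likelihoods by a factor of at most two, while the coloring is bad with a much smaller probability.

\begin{lemma}\label{lem:halt2}
The procedure halts in line~\ref{ln:color} with probability at most $2/K$.
\end{lemma}
\begin{proof}
Fix an ordinary agent $i$. A \emph{history} $H$ is a sequence of requests $R^u$, one for each earlier ordinary agent $u$, with which the procedure can reach line~\ref{ln:color} in round $i$. The history determines the counters, the starting levels and the distributions $\cQ_u$ for all $u\le i$, without further reference to the coloring.

Let $\rho(H)=\prod_{u<i}\cQ_u(R^u)$. This is the probability of $H$ when the requests are drawn without conditioning on success, so $\sum_H\rho(H)\le1$. The actual procedure issues $R^u$ with probability at most $2\cQ_u(R^u)$, and there are fewer than $a$ earlier ordinary agents. Therefore,
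\begin{equation}\label{eq:leak}
\Pr[H\mid\chi]\le2^a\cdot\rho(H)\qquad\text{for every coloring }\chi .
\end{equation}

Now hold $H$ fixed, and let $\chi$ have its original product distribution. Let $B$ be the state determined by $H$, and let $\nu$ be the number of pieces for which $B$ is $(P,h_i)$-safe. By Lemma~\ref{lem:pieces} and~\eqref{eq:N}, we have $\nu\ge Ka/4$. For each such piece $P$, let $Y_P(\chi)$ be the probability, over the mirror $B'$, that $R(P,h_i,B')$ is not successful.

Every possible mirror has $\val(B',B)\ge\theta$ by Lemma~\ref{lem:order}, and all goods of $P$ are small. Lemma~\ref{lem:tail} thus gives $\E[Y_P]\le2\alpha/\theta\le1/4$. The variable $Y_P$ depends only on the colors of the goods in $P$, so these $\nu$ variables are independent. Call $\chi$ \emph{bad for $H$} if their average exceeds $1/2$. This is exactly the halting condition in line~\ref{ln:color}. By~\eqref{eq:hoeffding}, a random coloring is bad for $H$ with probability at most $\exp(-Ka/32)$.

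By~\eqref{eq:leak}, the probability of halting in line~\ref{ln:color} of round $i$ is
\[
\sum_H\ \sum_{\chi\text{ bad for }H}\Pr[\chi]\cdot\Pr[H\mid\chi]\le2^a\exp(-Ka/32).
\]
There are at most $a\le2^a$ ordinary agents. Since $K\ge200$ and $a\ge1$, the total probability is at most $(4\exp(-K/32))^a\le4\exp(-K/32)\le2/K$.
\end{proof}

Lemmas~\ref{lem:halt1} and~\ref{lem:halt2} give part (i) of Lemma~\ref{lem:ordinary}. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and Open Problems}

We showed that the optimal MMS guarantee for online agents with XOS or subadditive valuations is $\Theta(1/\log\log n)$, for every constant success probability below one.

Several questions remain. Our guarantee degrades roughly as $\eta^3$ with the failure probability $\eta$, whereas the lower bounds of~\cite{CHKMS} leave room for a guarantee of order $\min\{\eta,1/\log\log n\}$. It would be interesting to determine the exact trade-off. Our algorithm computes the distribution of its own executions, and we do not know whether it can be implemented efficiently, given the MMS partitions and a demand oracle. Finally, one may ask for the optimal deterministic guarantee when the agents have $k$ known subadditive types, as in~\cite{KMS,LLMW,Zhou}.

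\appendix

\section{Omitted Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
For each good $e$, lay arcs of lengths $p_1(e),\ldots,p_T(e)$ end to end on a circle of circumference one. Pick a uniform point on this circle, independently for different goods, and put $e$ into $S^t$ if the point lies in the $t$th arc. Then $S^t$ is distributed as $S_{p_t}$. For $e\in P$ the arcs cover the circle, so $P\subseteq\bigcup_tS^t$. Hence $\sum_tv(S^t)\ge v(P)$, and we take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
We use a stopping argument in the style of the Hoffmann-J{\o}rgensen inequality. Let $y=\Pr[v(S_p)\ge\gamma]$. We may assume $y<1$. Scan the goods in a fixed order and cut $S_p$ into consecutive segments, closing a segment as soon as its value reaches $\gamma$. Every segment, including the last unfinished one, has value at most $2\gamma$. After a segment closes, the unscanned goods are independent of the past. By monotonicity, another segment then closes with probability at most $y$. Hence the number $C$ of closed segments satisfies $\Pr[C\ge s]\le y^s$. By subadditivity, $\E[v(S_p)]\le2\gamma\cdot\E[C+1]\le2\gamma/(1-y)$.
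\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Feige's rounding theorem~\cite{Feige09} states the following. Let $u_1,\ldots,u_s$ be subadditive valuations, and let $Q_1,\ldots,Q_s$ be random subsets of $P$ with $\sum_t\Pr[e\in Q_t]\le1$ for every $e$. Then there are disjoint sets $S_1,\ldots,S_s\subseteq P$ with $\sum_tu_t(S_t)\ge\frac12\sum_t\E[u_t(Q_t)]$.

Apply it with $s=3r$, with every $u_t$ equal to the subadditive function $\min\{v,\theta\}$, and with every $Q_t$ distributed as $Q$. We obtain $\sum_tu_t(S_t)\ge3r\theta/2$. If only $r'<r$ of the sets had value at least $\theta/4$, this sum would be at most $r'\theta+(3r-r')\theta/4<3r\theta/2$.
\end{proof}

\section{Omitted Proof from Section~\ref{sec:many}}\label{app:ffp}

\begin{proof}[Proof of Lemma~\ref{lem:ffp}]
Let $A$ and $Y$ be the sets of left and right vertices matched so far, so that $|Y|\le n$. For a set $S$ of left vertices, define
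\[
b(S)=|\Gamma(S)\setminus Y|-|S\setminus A| .
\]
We maintain $b(S)\ge0$ for all $S$ with $|S|\le2n$. This holds initially by (a).

Call $S$ \emph{tight} if $|S|\le2n$ and $b(S)=0$. Property (a) gives $b(S)\ge|S|-|Y|$ whenever $|S|\le2n$, so every tight set has at most $n$ vertices. The function $b$ is submodular. If $S$ and $S'$ are tight, then $|S\cup S'|\le2n$ and
\[
0\le b(S\cup S')\le b(S)+b(S')-b(S\cap S')\le0,
\]
so $S\cup S'$ is tight.

When a new vertex $u\notin A$ arrives, let $S^*$ be the union of all tight sets that do not contain $u$. The empty set is tight, so $S^*$ is tight as well. Since $|S^*|+1\le2n$,
\[
0\le b(S^*\cup\{u\})=|\Gamma(u)\setminus(Y\cup\Gamma(S^*))|-1 .
\]
We can therefore match $u$ to a neighbor $y\notin Y\cup\Gamma(S^*)$. This changes $b(S)$ by $\one[u\in S]-\one[y\in\Gamma(S)]$. If $b(S)$ decreases, then $u\notin S$ and $S\not\subseteq S^*$, so $S$ was not tight. Hence $b(S)\ge0$ still holds for all $S$ with $|S|\le2n$.
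\end{proof}

\end{document}
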